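\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{{\mathbf n}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\heat}{(\partial_t-\Delta)}

\begin{document}

\title[Optimal gradient estimates for mean curvature flow of graphs]
{Optimal interior gradient estimates for mean curvature flow of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hypersurfaces $M_t\subset\RR^{n+1}$ move by mean curvature when their
normal velocity is the mean curvature vector. Write points of
$\RR^{n+1}$ as $(x,y)$ with $y\in\RR$. For graphs $M_t=\{y=u(x,t)\}$
the equation is
\begin{equation}\label{e:mcf}
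 u_t=\Delta_{\RR^n}u-\frac{\Hess_u(du,du)}{1+|du|^2}\,,
\end{equation}
where $du$ is the Euclidean gradient. We call such a $u$ a
\emph{solution}.

This note determines how steep a solution on the closed ball
$B_R\subset\RR^n$ can be at the center, in terms of its initial height,
the radius, and the elapsed time. The main estimate is:

\begin{Thm}\label{t:main}
Let $u:B_R\times[0,T]\to\RR$ be a solution, and set $\rho=R/\sqrt T$ and
$m=\|u(\cdot,0)\|_\infty/\sqrt T$. If $\rho^2>2(n-1)$, then
\begin{equation}\label{e:main}
 |du|(0,T)\le\frac{C(n)}{1-2(n-1)\rho^{-2}}\,
 \Big(m+\rho^{n-2}\,\e^{-\rho^2/4}\Big)\,\e^{m^2/4}\,.
\end{equation}
\end{Thm}

The size $(m+\rho^{n-2}\e^{-\rho^2/4})\,\e^{m^2/4}$ is attained, up to a
dimensional constant, for every $m>0$ and every such $\rho$
(Proposition \ref{p:sharp}). When $\rho^2<2(n-1)$ there is no bound at
all, even for $m=0$ (Proposition \ref{p:fail}). We also prove a version
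that needs only a one-sided bound on $u(\cdot,0)$ and whose constant is
independent of $n$ (Theorem \ref{t:one}). Finally, we find the best
possible bound for $(1+|du|^2)^{1/2}$ up to a factor $1+O(1/\rho)$,
uniformly in $m$ (Theorem \ref{t:exact}).

For minimal graphs, the interior gradient estimate in all dimensions is
due to Bombieri, De Giorgi and Miranda \cite{BDM}. Ecker and Huisken
\cite{EH2} carried Korevaar's maximum principle method \cite{K} over to
the flow, with a bound involving the initial gradient. Bounds in terms of
the height alone were proved by Evans and Spruck \cite[theorem 5.2]{ES}
and by Colding and Minicozzi. Theorem 1 of \cite{CM} states that, for
$R=\sqrt{2n+1}\,r$,
\begin{equation}\label{e:cm}
 \log|du|(0,r^2/[4n])\le C\,\big(1+r^{-1}\|u(\cdot,0)\|_\infty\big)^2 ,
\end{equation}
and it is shown there that the power $2$ cannot be lowered. Their proof
gives the leading coefficient $32n$. In the same situation
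\eqref{e:main} gives
\[
 \log|du|(0,r^2/[4n])\le n\,r^{-2}\|u(\cdot,0)\|_\infty^2
 +\log\big(1+r^{-1}\|u(\cdot,0)\|_\infty\big)+C\,,
\]
and for large heights this is optimal up to the additive constant.
Clutterbuck (\cite[theorem 9.3]{C1}, \cite{C2}) proved height dependent
variants of \eqref{e:cm}, using negative powers of the heat kernel in the
variable $y$ as barriers.

Optimal bounds were known in two global settings. For periodic solutions,
Andrews and Clutterbuck \cite{AC} showed that the curve flowing out of a
step is extremal. For positive entire solutions with $n=1$, Sobnack and
Topping \cite[theorem 1.3, corollary 1.4]{ST} showed that the curve
flowing out of a right angle is extremal, and deduced the rate
$u\,t^{-1/2}\e^{u^2/4t}$. The first proof doubles the variables and is not
local in space; the second counts intersections of curves. Theorem
\ref{t:exact} is a local form of both gradient bounds in every dimension,
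and returns them as $R\to\infty$.

One question is left open when $n\ge2$. We do not know whether the factor
$(1-2(n-1)\rho^{-2})^{-1}$ is needed in \eqref{e:main}, or whether a bound
holds when $\rho^2=2(n-1)$. At points other than the center the
corresponding factor is needed, and its power cannot be lowered; see the
end of Section \ref{s:one}.

\vskip2mm
The coefficient $1/4$ can already be seen from the \emph{hairclip}, the
explicit solution with $n=1$ and $|u|\le m$ given by
\[
 \sinh(\lambda u)=\sinh(\lambda m)\,\e^{-\lambda^2t}\sin(\lambda x)\,.
\]
For $\lambda=m/2$ it has $u_x(0,1)=\sinh(m^2/2)\,\e^{-m^2/4}$, which is
asymptotic to $\e^{m^2/4}/2$. The next proposition accounts for the other
terms in \eqref{e:main}.

Our examples start from smooth functions on $\RR^n$ whose derivatives of
positive order are bounded. Such data have a smooth solution for all
$t\ge0$ with the same Lipschitz constant, and on its graph the maximum
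principle holds for functions of polynomial growth \cite{EH1}. Lipschitz
solutions obey the comparison principle, so they inherit the symmetries of
the data, and they are convex if the data are \cite{GGIS}. From now on,
$c$ and $C$ are positive constants depending only on $n$.

\begin{Pro}\label{p:sharp}
For all $m,\rho>0$ with $\rho^2>2(n-1)$ there is a solution on
$\RR^n\times[0,\infty)$ with $|u(\cdot,0)|\le m$ on $B_\rho$ and
\begin{equation}\label{e:sharp}
 |du|(0,1)\ge c\,\Big(m+\rho^{n-2}\,\e^{-\rho^2/4}\Big)\,\e^{m^2/4}\,.
\end{equation}
\end{Pro}

\begin{proof}
If $\rho\ge1$, then $\rho^{n-2}\e^{-\rho^2/4}\le C$, and if $\rho<1$, then
$n=1$. It therefore suffices to find three examples, for which $|du|(0,1)$
is at least
\[
 \text{(a) } c\,m\,\e^{m^2/4};\quad
 \text{(b) } c\,\rho^{n-2}\e^{-\rho^2/4}\ \ (\rho\ge1);\quad
 \text{(c) } c\,\rho^{-1}\e^{m^2/4}\ \ (\rho<1).
\]
In (a) and (c) the solution depends on one variable, so we take $n=1$.
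There we use Theorem \ref{t:main}, whose proof is independent of this
proposition, with the two axes interchanged.

(a) Let $u(x,0)=m\tanh(x/\epsilon)$. The solution is odd and has $u_x>0$.
Comparison with large circles shows that $u\to\pm m$ as $x\to\pm\infty$.
Its graph can thus be written $x=f(y,t)$, where $f$ is a solution on
$|y|<m$. For $0<m'<m$, the function $f(\cdot,0)$ tends to zero uniformly
on $|y|\le m'$ as $\epsilon\to0$. Theorem \ref{t:main} gives
\[
 \limsup_{\epsilon\to0}f_y(0,1)\le C\,(m')^{-1}\e^{-(m')^2/4}.
\]
Let $m'\to m$ and use $u_x(0,1)=1/f_y(0,1)$.

(b) Fix a smooth $\xi\ge0$, not identically zero, supported in $(0,1)$.
Let $u$ solve \eqref{e:mcf} and let $h$ solve the heat equation on
$\RR^n$, both with initial data
\[
 h_0(x)=c_0\,\rho^{-1}\,\frac{x_1}{|x|}\;\xi\big(\rho(|x|-\rho)\big).
\]
This vanishes on $B_\rho$. For $c_0=c_0(n)$ small we have $|h|\le1/\rho$
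and $|\Hess_h|\le\rho$, initially and hence for all time. Both $u$ and $h$
are odd in $x_1$, and $h\ge0$ on $\{x_1\ge0\}$. On this half-space put
$\underline u=\Psi(h)=(h+\rho h^2/2)/4$. Then $h/4\le\underline u\le h$,
$0<\Psi'\le1/2$ and $\Psi''=\rho/4$. For $\underline u$, the left side of
\eqref{e:mcf} minus the right side is
\[
 \frac{(\Psi')^3\Hess_h(dh,dh)-\Psi''\,|dh|^2}{1+|d\underline u|^2}\le0\,.
\]
Hence $u\ge h/4$ on the half-space, with equality on its boundary, and
\[
 4\,\partial_1u(0,1)\ge\partial_1h(0,1)
 =(4\pi)^{-n/2}\int\frac{x_1}2\,\e^{-|x|^2/4}\,h_0\,dx
 \ge c\,\rho^{n-2}\e^{-\rho^2/4}.
\]

(c) We use curves $x=f(y,t)$, where $f$ is an entire solution whose data
$f_0$ are odd, with $f_0'\ge\epsilon>0$ and $f_0(m)\ge\rho$. The bound
$f_y\ge\epsilon$ persists, so $u(\cdot,t)=f(\cdot,t)^{-1}$ is an entire
solution with $|u(\cdot,0)|\le m$ on $B_\rho$. We need
$f_y(0,1)\le C\rho\,\e^{-m^2/4}$.

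If $m\le1$, choose $f_0$ with $|f_0|\le2\rho$ on $|y|\le1/\rho$ and apply
Theorem \ref{t:main} to $f$ on this interval. If $m>1$, choose $f_0$
convex on $y\ge0$, with $f_0'=\epsilon$ on $|y|\le m-1/m$ and
$f_0'\le\epsilon+2\rho m$ everywhere. The solution $F$ of the heat
equation with data $f_0$ is odd and is convex on $y\ge0$. It is therefore
a supersolution of \eqref{e:mcf} on $y\ge0$, so $f\le F$ there and
\[
 f_y(0,1)\le F_y(0,1)\le\epsilon+C\rho m\int_{m-1/m}^\infty\e^{-y^2/4}dy
 \le\epsilon+C\rho\,\e^{-m^2/4}.
\]
Now take $\epsilon$ small.
\end{proof}

\vskip2mm
Solutions are taken to be smooth on the closed cylinder. The estimates
extend to solutions that are only continuous at $t=0$, by starting from a
small positive time. We write $\nabla$, $\Delta$, $\nn$ and $A$ for the
gradient, Laplacian, upward unit normal and second fundamental form of
$M_t$, and $\partial_t$ for the time derivative along the normal motion.
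Set
\[
 \theta=\arctan|du|,\qquad w=\cos\theta=(1+|du|^2)^{-1/2}.
\]
Thus $w$ is the $y$ component of $\nn$, and $|\nabla y|=\sin\theta$. The
following formulas are standard (see \cite{EH1}, \cite{EH2}); in the
second, $\psi$ is a function on $\RR^{n+1}\times\RR$ restricted to $M_t$:
\begin{gather}
 \heat w=|A|^2w,\qquad|\nabla w|\le|A|\,|\nabla y|,\label{e:w}\\
 \heat\psi=\psi_t-\Delta_{\RR^{n+1}}\psi+\Hess_\psi(\nn,\nn).\label{e:amb}
\end{gather}
For functions $g(y,t)$ and $\eta(x,t)$ we will often use
\begin{gather}
 \heat g=g_t-(1-w^2)\,g_{yy},\qquad
 \heat|x|^2=-2(n-1)-2w^2,\label{e:gx}\\
 |\langle\nabla\eta,\nabla y\rangle|=w\,|\langle d\eta,\nn\rangle|
 \le|d\eta|\,w\,|\nabla y|.\label{e:cross}
\end{gather}

\section{Interior gradient estimate from a one-sided bound}\label{s:one}

Except in the case where $m$ is small and $\rho$ is large, Theorem
\ref{t:main} is a consequence of the following pointwise estimate. Here
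$u_+=\max\{u,0\}$.

\begin{Thm}\label{t:one}
If $u:B_R\times[0,T]\to\RR$ is a solution with $u(\cdot,0)\ge0$, then at
every $(x,t)$ with $t>0$
\begin{equation}\label{e:one}
 \Big(1-\frac{|x|^2+2(n-1)t}{R^2}\Big)\sqrt{1+|du|^2}
 \le63\,\Big(1+\frac{u_+}{\sqrt t}+\frac{\sqrt t}R\Big)\,\e^{u_+^2/4t}.
\end{equation}
\end{Thm}

As in \cite{ES}, \cite{CM} and \cite{C1}, we bound $w$ from below by a
cutoff times a function $g$ of height and time. Where the graph is
vertical, \eqref{e:gx} asks for $g$ to solve the heat equation, and for
the cutoff to follow a shrinking cylinder. The tilt of the graph produces
errors of two kinds. The first, $w^2g_{yy}$, is absorbed by the term
$|A|^2w$ if $g$ is nearly log-concave. The others come from the cutoff and
are superlinear in $g$. They can be absorbed without changing the Gaussian
tail, by building $g$ from a solution of Burgers' equation.

\begin{Lem}\label{l:comp}
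Let $g:\RR\times(0,\infty)\to(0,1)$ be smooth and tend to zero as $t\to0$,
locally uniformly in $y>0$. Suppose that
\begin{equation}\label{e:g}
 g_t-g_{yy}+g^3\big[(\log g)_{yy}\big]_++2g^3
 +\frac{4\,g\,|g_y|}{\sqrt{1-g^2}}<0\,.
\end{equation}
Set $\eta=1-|x|^2-2(n-1)t$. If $u:B_1\times[0,T]\to\RR$ is a solution with
$u(\cdot,0)>0$, then $w>\eta g$ on $M_t$ for all $t>0$.
\end{Lem}

\begin{proof}
The inequality holds for small $t$ and wherever $\eta\le0$. If it fails,
there is a first time and a point, with $0<\eta\le1$, where
\[
 w=\eta g,\qquad\nabla w=\nabla(\eta g),\qquad\heat(\eta g-w)\ge0\,.
\]
At this point $|\nabla y|^2=1-w^2\ge1-g^2>0$. Put
$a=\langle\nabla\eta,\nabla y\rangle$, so that $|a|\le2w|\nabla y|$ by
\eqref{e:cross}. From \eqref{e:gx},
\[
 \heat(\eta g)=\eta\,(g_t-g_{yy})+\eta w^2g_{yy}+2w^2g-2a\,g_y\,,
\]
and from \eqref{e:w},
\[
 |A|^2\ge\frac{\langle\nabla w,\nabla y\rangle^2}{|\nabla y|^4}
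 =\Big(\eta g_y+\frac{a\,g}{|\nabla y|^2}\Big)^2
 \ge\eta^2g_y^2+\frac{2a\,w\,g_y}{|\nabla y|^2}\,.
\]
Combining these with $\heat w=|A|^2w$ and $w=\eta g$ yields
\[
 \heat(\eta g-w)\le\eta\,(g_t-g_{yy})+\eta^3g^3(\log g)_{yy}
 +2\eta^2g^3-\frac{2a\,g_y}{|\nabla y|^2}\,.
\]
This is at most $\eta$ times the left side of \eqref{e:g}, a
contradiction.
\end{proof}

We now construct $g$.

\begin{Lem}\label{l:g}
Let $\Phi(y,t)$ be the bounded solution of the heat equation with data
$\min\{1,\e^y\}$, and set
\[
 p=\frac{\Phi_y}{\Phi}\,,\qquad g=\frac{p}{9\sqrt{1+tp^2}}\,.
\]
Then $g$ satisfies the hypotheses of Lemma \ref{l:comp} and is
nonincreasing in $y$. Moreover, for $y\ge0$,
\begin{equation}\label{e:tail}
 1/g\le63\,\big(1+y/\sqrt t+\sqrt t\,\big)\,\e^{y^2/4t}.
\end{equation}
\end{Lem}

\begin{proof}
The function $\Phi_y$ solves the heat equation with data
$\e^y\mathbf 1_{\{y<0\}}$. Hence $0<p<1$, and $p\to0$ locally uniformly in
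$y>0$ as $t\to0$. Convolution with a Gaussian preserves log-concavity
\cite{P}, so $\Phi$ and $\Phi_y$ are log-concave in $y$. On the other
hand, $\e^{y^2/4t}\Phi$ is a positive superposition of exponentials in
$y$, so it is log-convex. Consequently
\[
 p_t-p_{yy}=2pp_y,\qquad-\frac1{2t}\le p_y\le0,\qquad
 (\log p)_{yy}=(\log\Phi_y)_{yy}-p_y\le|p_y|.
\]
Let $\sigma=\frac19(1+tp^2)^{-3/2}$. Then $g_y=\sigma p_y\le0$ and
\[
 g_t-g_{yy}=\sigma\Big(-\frac{p^3}2-2p|p_y|+\frac{3tp\,p_y^2}{1+tp^2}\Big)
 \le-\frac\sigma2\,\big(p^3+p|p_y|\big).
\]
We also have $g<1/9$, $g^3=\sigma p^3/81$, $g|g_y|\le\sigma p|p_y|/9$ and
\[
 (\log g)_{yy}=\frac{(\log p)_{yy}}{1+tp^2}-\frac{2t\,p_y^2}{(1+tp^2)^2}
 \le|p_y|.
\]
The left side of \eqref{e:g} is therefore at most
\[
 \Big(-\frac12+\frac2{81}\Big)\sigma p^3
 +\Big(-\frac12+\frac1{81}+\frac4{\sqrt{80}}\Big)\sigma p|p_y|<0\,.
\]

For $y\ge0$, put $\lambda=1+y/(2t)+1/(2\sqrt t)$. When
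$0\le s\le1/\lambda$ we have $s^2/(4t)\le s/(2\sqrt t)$. Since $\Phi\le1$,
\[
 p\ge\Phi_y=\frac{\e^{-y^2/4t}}{\sqrt{4\pi t}}
 \int_0^\infty\e^{-s-sy/2t-s^2/4t}\,ds
 \ge\frac{\e^{-y^2/4t}}{\sqrt{4\pi t}}\,\frac{1-\e^{-1}}\lambda
 \ge\frac{\e^{-y^2/4t}}{6\lambda\sqrt t}\,.
\]
Together with $1/g\le9(\sqrt t+1/p)$, this gives \eqref{e:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
Rescale to make $R=1$. Apply Lemmas \ref{l:comp} and \ref{l:g} to
$u+\epsilon$ and let $\epsilon\to0$. This gives
$\eta/w\le1/g(u,t)\le1/g(u_+,t)$, and \eqref{e:tail} finishes the proof.
\end{proof}

We will need the usual height bound coming from shrinking spheres (cf.\
\cite[lemma 3]{CM}).

\begin{Lem}\label{l:sphere}
A solution on $B_r\times[0,t]$ with $2nt\le r^2$ satisfies
\[
 |u(0,t)|\le\|u(\cdot,0)\|_\infty+\sqrt{2nt}\,.
\]
\end{Lem}

\begin{proof}
Take the two spheres of radius $\sqrt{2nt}$ centered on the $y$-axis at
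heights $\pm(\|u(\cdot,0)\|_\infty+\sqrt{2nt}+\epsilon)$. They stay
disjoint from the graph until they shrink to their centers at time $t$.
\end{proof}

The region $|x|^2+2(n-1)t<R^2$ in Theorem \ref{t:one} cannot be enlarged,
except possibly by its vertex. The examples are modeled on the complete
graphs over shrinking domains studied in \cite{SS}.

\begin{Pro}\label{p:fail}
Let $n\ge2$, $t_0>0$ and $|x_0|^2+2(n-1)t_0\ge R^2$, with strict
inequality if $x_0=0$. There are entire solutions $u_k$ with
$u_k(\cdot,0)=0$ on $B_R$ and $|du_k|(x_0,t_0)\to\infty$.
\end{Pro}

\begin{proof}
We may replace $B_R$ by any ball that contains it. Enlarging the radius,
and moving the center slightly if $x_0=0$, we can assume that $x_0\ne0$
and $|x_0|^2+2(n-1)t_0=R^2$.

Let $\xi$ be a smooth convex function that vanishes on $(-\infty,0]$, is
positive on $(0,\infty)$, and is eventually linear. Take for $u_k(x,0)$ a
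multiple of $\xi(|x|-R)$ so large that $1+u_k^2(x,0)\ge k(|x|^2-R^2)$. The
solutions $u_k$ are nonnegative and convex. Let $h(y,t)$ solve the heat
equation with data $(\min\{y,0\})^2$. Then $h>0$ and $h_{yy}\le2$ for
$t>0$. On the graph of $u_k$, the function
\[
 P=|x|^2+2(n-1)t-R^2+h(y,t)-(1+y^2+2t)/k
\]
is initially nonpositive, and $\heat P=w^2(h_{yy}-2-2/k)\le0$ by
\eqref{e:gx}. So $P\le0$ for all time. At $(x_0,t_0)$ this reads
$k\,h(u_k,t_0)\le1+u_k^2+2t_0$, which forces $u_k(x_0,t_0)\to\infty$.

Put $r=|x_0|/2$. Theorem \ref{t:one}, applied to $-u_k$, bounds $|du_k|$
on $B_r\times[0,t_0]$ independently of $k$. Lemma \ref{l:sphere}, applied
on successive time intervals of length at most $r^2/(2n)$, then bounds
$u_k(0,t_0)$. By convexity,
\[
 |x_0|\,|du_k|(x_0,t_0)\ge u_k(x_0,t_0)-u_k(0,t_0)\to\infty\,.\qedhere
\]
\end{proof}

These solutions also show that the first factor in \eqref{e:one} cannot be
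replaced by a power of it less than one, whatever the constant on the
right. Otherwise we could integrate the bound for $|du_k|$ along the
segment from $0$ to $x_0$, and $u_k(x_0,t_0)$ would stay bounded.

\section{Gradient estimate for graphs of small initial height}

The remaining case of Theorem \ref{t:main} is covered by a bound for the
angle $\theta$.

\begin{Pro}\label{p:small}
If $\rho\ge1$ and $u:B_\rho\times[0,1]\to\RR$ is a solution with
$|u(\cdot,0)|\le m$, then
$\theta(0,1)\le C\,(m+\rho^{n-2}\e^{-\rho^2/4})$.
\end{Pro}

The influence of the lateral boundary will be measured by a convex
solution $Z$ of the Euclidean heat equation. Where $Z\ge m$, an estimate
of Bernstein type at a small scale already gives the right bound. That
bound then serves as the boundary condition for a maximum principle on the
set where $Z\le m$.

\begin{Lem}\label{l:theta}
Wherever $\theta>0$, we have $\heat\theta\le0$, with equality if $n=1$.
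\end{Lem}

\begin{proof}
By \eqref{e:w}, $|\nabla\theta|\le|A|$, with equality for curves, and
\[
 \sin\theta\,\heat\theta=\cos\theta\,\big(|\nabla\theta|^2-|A|^2\big).
 \qedhere
\]
\end{proof}

We will combine this with the inequality
\begin{equation}\label{e:y2}
 \heat y^2=-2\sin^2\theta<-\theta^2/2\qquad\text{where }\theta>0\,.
\end{equation}

\begin{Lem}\label{l:bern}
A solution on $B_\ell\times[0,\ell^2]$ satisfies
$\theta(0,\ell^2)\le C\,\ell^{-1}\|u\|_\infty$.
\end{Lem}

\begin{proof}
Rescale to make $\ell=1$ and let $\chi=t(1-|x|^2)$. Where $\theta>0$,
Lemma \ref{l:theta} gives
\[
 \heat(\chi^2\theta^2)\le\theta^2\heat\chi^2-2\chi^2|\nabla\theta|^2
 +8\chi\theta\,|\nabla\chi|\,|\nabla\theta|\le C_0\,\theta^2,
\]
with $C_0=C_0(n)$. By \eqref{e:y2}, the maximum of
$\chi^2\theta^2+2C_0y^2$ is attained where $\chi\theta=0$. It is thus at
most $2C_0\|u\|_\infty^2$.
\end{proof}

\begin{Lem}\label{l:Z}
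Let $\rho\ge1$ and $N=\sqrt{2n}+1$. Let $Z(x,t)$ be the solution of the
heat equation on $\RR^n$ with data
$Z_0=\rho^{-1}\log(1+\e^{\rho(|x|-\rho)})$. Then:
\begin{enumerate}
\item $Z_t\ge0$, $|dZ|\le\rho Z$, and $\heat Z\ge0$ on $M_t$;
\item $Z(x,t)\ge c\sqrt t$ whenever $|x|+N\sqrt t\ge\rho$;
\item $\rho\,Z(0,1)\le C\rho^{n-2}\e^{-\rho^2/4}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The function $Z_0$ is convex and $|dZ_0|\le\rho Z_0$. Convolution with the
heat kernel preserves both properties, and (1) follows using
\eqref{e:amb}.

For (2), rotate so that $x=(|x|,0,\dots,0)$. Since $Z_0\ge(x_1-\rho)_+$,
\[
 Z(x,t)\ge\sqrt t\,(4\pi)^{-1/2}\int_{\RR}(s-N)_+\,\e^{-s^2/4}\,ds\,.
\]

For (3), use polar coordinates and substitute $|x|=\rho+s/\rho$. Then
$|x|^2\ge\rho^2+2s$ and $|x|\le\rho(1+|s|)$, so
\[
 \rho\,Z(0,1)\le C\rho^{n-2}\e^{-\rho^2/4}
 \int_{\RR}(1+|s|)^{n-1}\,\e^{-s/2}\log(1+\e^s)\,ds\,.
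\]
The last integral converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:small}]
We may assume $m>0$. By Lemma \ref{l:Z}(3) it is enough to show that
\begin{equation}\label{e:goal}
 \theta(0,1)\le C\,\big(m+\rho\,Z(0,1)\big).
\end{equation}
Set $\Omega_a=\{(x,t):0\le t\le1,\ |x|+a\sqrt t\le\rho\}$. Lemma
\ref{l:sphere} and Lemma \ref{l:Z}(2) give $|u|\le m+CZ$ on the parabolic
boundary of $\Omega_{N-1}$. Since $\heat y=0$ and $\heat Z\ge0$, the
maximum principle gives
\begin{equation}\label{e:height}
 |u|\le m+CZ\quad\text{on }\Omega_{N-1}.
\end{equation}
Given $(x,t)\in\Omega_N$ with $t>0$, let $\ell=\min\{\sqrt t,1/\rho\}$.
The cylinder $B_\ell(x)\times[t-\ell^2,t]$ lies in $\Omega_{N-1}$, and on
it $Z\le\e\,Z(x,t)$ by Lemma \ref{l:Z}(1). So \eqref{e:height} and Lemma
\ref{l:bern} give
\begin{equation}\label{e:crude}
 \theta\le C\,(m+Z)\,(\rho+t^{-1/2})\quad\text{on }\Omega_N\cap\{t>0\}.
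\end{equation}

If $(0,1)\notin\Omega_N$, then \eqref{e:goal} follows from Lemma
\ref{l:Z}(2) and $\theta<\pi/2$. If $(0,1)\in\Omega_N$ and $Z(0,1)\ge m$,
it follows from \eqref{e:crude}. We can therefore assume that $(0,1)$ lies
in the compact set $D=\Omega_N\cap\{Z\le m\}$, on which $|u|\le Cm$.

Call a point of $D$ \emph{lateral} if $t>0$ and either $Z=m$ or
$|x|+N\sqrt t=\rho$. Using \eqref{e:crude} in the first case and Lemma
\ref{l:Z}(2) in the second, we find $C_1=C_1(n)$ such that
$\theta\le C_1(\rho Z+m/\sqrt t)$ at all lateral points. Consider the
maximum over $D$ of
\[
 Q=t\,(\theta-C_1\rho Z)_+^2+2y^2 .
\]
We have $Q\le Cm^2$ at lateral points, at $t=0$, and wherever
$\theta\le C_1\rho Z$. At any other point of $D$, Lemma \ref{l:theta},
Lemma \ref{l:Z}(1) and \eqref{e:y2} give
\[
 \heat Q\le\theta^2+2\heat y^2<0\,,
\]
so the maximum is not attained there. Hence $Q(0,1)\le Cm^2$, which gives
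\eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Rescale to make $T=1$, and write $E=\rho^{n-2}\e^{-\rho^2/4}$. By
Proposition \ref{p:small}, there is $c_1=c_1(n)>0$ such that
$\theta(0,1)\le\pi/4$ whenever $\rho\ge1$ and $m+E\le c_1$. In that case
$|du|(0,1)\le2\theta(0,1)\le C(m+E)$.

In every other case $1+m+1/\rho\le C(m+E)$. This is clear when $\rho\ge1$,
while for $\rho<1$ we have $n=1$ and $E\ge\e^{-1/4}/\rho$. Both of the
solutions $m\pm u$ are initially nonnegative, and one of them is at most
$m$ at $(0,1)$. Applying Theorem \ref{t:one} to that one gives
\eqref{e:main}.
\end{proof}

\section{Extremal solutions}

In this section we show that two curves are extremal in every dimension,
up to a relative error $O(1/\rho)$. Each is the graph of a solution
$U(x,t)$, $t>0$, with $U_x\ne0$, whose range is an interval $I$.

The \emph{step solution} has $I=(-L,L)$; see \cite{AC}. It is odd and
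increasing, and $U\to L\operatorname{sgn}x$ both as $t\to0$ and, locally
uniformly in $t$, as $|x|\to\infty$. (It can be obtained as a limit of the
solutions with data $L\tanh(x/\epsilon)$, using Theorem \ref{t:one} for
compactness and circles as barriers.)

The \emph{wedge solution} has $I=(0,\infty)$; see \cite{ST}. It flows out
of the boundary of the first quadrant, and $U=\sqrt t\,W(x/\sqrt t)$,
where $W$ is a convex decreasing diffeomorphism of $(0,\infty)$ equal to
its own inverse.

In either case, for $y\in I$ let $V(y,t)$ be the value of
$(1+U_x^2)^{1/2}$ at the point where $U(x,t)=y$. Set $V=1$ for
$y\notin I$.

\begin{Thm}\label{t:exact}
Let $u:B_R\times[0,T]\to\RR$ be a solution whose initial values lie in
$\bar I$, and set $\rho=R/\sqrt T$. Then
\begin{equation}\label{e:exact}
 \big(1-C/\rho\big)\,\sqrt{1+|du|^2(0,T)}\le V\big(u(0,T),T\big).
\end{equation}
\end{Thm}

Translates of $U(x_1,t)$ show that $V$ cannot be replaced by a smaller
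function. Letting $R\to\infty$, we see that an entire solution with
initial values in $\bar I$ is nowhere steeper than $U$ is at the same
height and time. No growth or periodicity assumption is needed.

The proof compares the angles that the two graphs make with the vertical.
Define $b(y,t)\in(0,\pi/2]$ by $\sin b=1/V$.

\begin{Lem}\label{l:b}
The function $b$ is continuous on $\RR\times(0,\infty)$, and tends to zero
locally uniformly in $I$ as $t\to0$. For $y\in I$,
\[
 b_t=(\cos^2b)\,b_{yy}\qquad\text{and}\qquad b_{yy}\ge0\,.
\]
\end{Lem}

\begin{proof}
The equation follows from Lemma \ref{l:theta} and \eqref{e:gx}. So
convexity is equivalent to $b_t\ge0$. For the wedge,
$b=\arctan|W'(y/\sqrt t)|$, and all the claims are immediate.

For the step, Lemma \ref{l:bern} applied to $U\mp L$ shows that $U_x\to0$
as $x\to\pm\infty$, locally uniformly in $t>0$. This gives the continuity.
As a graph $x=f(y,t)$ over $I$, the curve has zero initial data, so
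Theorem \ref{t:main} shows that $\tan b=f_y\to0$ locally uniformly as
$t\to0$. For $\lambda>1$ and $\tau>0$, the function
$b(\lambda y,\lambda^2t+\tau)$ solves the same equation as $b$ on
$|y|<L/\lambda$. It exceeds $b$ near the parabolic boundary of this strip,
and hence is at least $b$ throughout. Letting $\lambda\to1$ gives
$b(y,t+\tau)\ge b(y,t)$.
\end{proof}

A local solution may leave $I$. The next lemma shows that it is nearly
horizontal where it does so.

\begin{Lem}\label{l:flat}
Let $r\ge1$ and let $u:B_r\times[0,1]\to\RR$ be a solution with
$u(\cdot,0)>0$. If $u(0,t)\le0$, then $\theta(0,t)\le C/r$.
\end{Lem}

\begin{proof}
Put $a=\sin(1/r)$ and define the $C^2$ function
\[
 \Xi(y,t)=\begin{cases}
 \frac\pi2\,\erf\big(y/(2a\sqrt t)\big)&\text{for }y\ge0,\\[2pt]
 \frac\pi{2a}\,\erf\big(y/(2\sqrt t)\big)&\text{for }y\le0.
 \end{cases}
\]
It satisfies $\Xi_t=a^2\Xi_{yy}\le0$ for $y\ge0$ and
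$\Xi_t=\Xi_{yy}\ge0$ for $y\le0$. The lemma follows once we show that on
$M_t$
\[
 \theta<\psi:=\frac1r+\Xi+\frac\pi a\,\frac{|x|^2+(2n+1)t}{r^2}\,.
\]
For small $t$, and for $|x|=r$, we have $\psi>\pi/2$. At a first point
where $\theta=\psi$ we would have $\heat\psi\le0$. This follows from Lemma
\ref{l:theta} if $\theta>0$; if $\theta=0$, it holds because $\psi\ge0$ up
to that time.

On the other hand, $\heat\Xi=\Xi_t-(\sin^2\theta)\,\Xi_{yy}\ge0$ at this
point. That is clear if $y\le0$, while if $y\ge0$ then $\theta=\psi\ge1/r$
and so $\sin\theta\ge a$. By \eqref{e:gx}, the last term of $\psi$ is a
strict supersolution. Thus $\heat\psi>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
Rescale to make $T=1$. We can assume that $\rho$ exceeds any given
dimensional constant. We can also assume that the initial values lie in
$I$, since enlarging $I$ slightly changes $b$ only by a rescaling or a
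translation, and $b$ is continuous.

Write $\beta=\pi/2-\theta$. Apply Lemma \ref{l:flat} on balls of radius
$\rho/2$, to $u$ for the wedge and to $L\pm u$ for the step. This gives
\begin{equation}\label{e:out}
 \beta\ge\pi/2-C_2/\rho\quad
 \text{at points of $B_{\rho/2}\times(0,1]$ where $u\notin I$.}
\end{equation}
Let $\Psi(s)=(1-C_3/\rho)(s+s^2/\rho)$, with $C_3=C_3(n)$ so large that
$\Psi(\pi/2)<\pi/2-C_2/\rho$. For large $\rho$, on $[0,\pi/2]$ we have
\[
 \Psi(s)\le s,\qquad0<\Psi'\le2,\qquad\Psi''\ge1/\rho .
\]
Define
\[
 \mu=\e^{-128\,t/\rho}\Big(1-\frac{4(|x|^2+2nt)}{\rho^2}\Big),\qquad
 \phi=\mu\,\Psi(b).
\]
We claim that $\beta>\phi$ over $B_{\rho/2}\times(0,1]$. This holds for
small $t$ by Lemma \ref{l:b}. It also holds wherever $\mu\le0$ and, by
\eqref{e:out}, wherever $u\notin I$. So at a first point where
$\beta=\phi$ we have $0<\mu\le1$, $y\in I$ and $\beta\le b<\pi/2$, and
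Lemma \ref{l:theta} gives $\heat\phi\ge0$.

At this point $|\nabla y|=\cos\beta\ge\cos b$. Hence Lemma \ref{l:b} and
\eqref{e:gx} give
\[
 \heat b=(\cos^2b-\cos^2\beta)\,b_{yy}\le0,\qquad
 \heat\mu\le-128\,\mu/\rho\,.
\]
Since $w=\sin\beta\le\phi$, \eqref{e:cross} gives
$|\langle\nabla\mu,\nabla b\rangle|\le4\phi\,|\nabla b|/\rho$. Therefore
\[
 \rho\,\heat\phi\le-128\,\phi-\mu\,|\nabla b|^2+16\,\phi\,|\nabla b|
 \le\phi\,\big(-128+64\,\Psi(b)\big)<0\,.
\]
This contradiction proves the claim.

At $(0,1)$ the claim gives $\beta\ge(1-C/\rho)\,b$. By the concavity of
the sine, $w=\sin\beta\ge(1-C/\rho)\sin b$, which is \eqref{e:exact}.
\end{proof}

\end{document}
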